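\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the groundstate asymptotics\\
for a critical $p$-Laplacian problem in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive radial groundstates of
$$-\Delta_p u+\eps u^{p-1}-u^{p^*-1}+u^{l-1}=0\qquad\text{in }\R^N,$$
where $1<p<N$ and $l>p^*:=\frac{pN}{N-p}$. Albalawi, Mercuri and Moroz proved
that, as $\eps\to0$, a rescaling of these solutions converges to a groundstate
of the critical Emden--Fowler equation, and they estimated the scaling factor.
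We give a short proof of their theorem, based on calculus in one variable. The
same argument gives the exact order of the scaling factor for every $1<p<N$,
which confirms a conjecture of theirs.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limit $\eps\to0$ in the quasilinear equation
\begin{equation}\tag{$P_\eps$}\label{P}
-\Delta_p u+\eps u^{p-1}-u^{p^*-1}+u^{l-1}=0\qquad\text{in }\R^N.
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $1<p<N$,
$\eps>0$, and $l$ is larger than the Sobolev exponent $p^*=\frac{pN}{N-p}$.
We use the term \emph{radial solution} for a positive weak solution
$u\in W^{1,p}(\R^N)\cap C^1(\R^N)$ which is a nonincreasing function of $|x|$.
A \emph{groundstate} is a radial solution whose energy is least among
nontrivial solutions.

For small $\eps$ the groundstates are low and widely spread, and their shape
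is described by the critical Emden--Fowler equation
\begin{equation}\tag{$R_*$}\label{EF}
-\Delta_pU=U^{p^*-1}\qquad\text{in }\R^N.
\end{equation}
Since \eqref{EF} is scale invariant, the main problem is to find the scale
selected by \eqref{P}. For $p=2$ it was computed formally by Muratov and
Vanden-Eijnden \cite{MV}, and rigorously by Moroz and Muratov \cite{MM}. The
later work of Lewin and Rota Nodari \cite{LR} builds on the convergence proved
in \cite{MM}, and Genoud and Rota Nodari \cite{GR} adapt the method to a
quasilinear Schr\"odinger equation.

The case $1<p<N$ is the subject of the main theorem of Albalawi, Mercuri and
Moroz \cite[Theorem 2.3]{AMM}. As in \cite{MM}, the proof is variational. The
least energy is estimated with Sobolev optimisers, using three different
choices of test function according to the sign of $p-\sqrt N$. Convergence is
then deduced from the concentration--compactness principle and the
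classification of the optimisers. The resulting bounds on the scale match only
for $p<\sqrt N$. Barriers and a comparison principle close the gap when
$N\ge4$ and $\sqrt N\le p<\frac{N+1}2$ \cite[Theorem 2.5]{AMM}, and the
remaining cases are left there as a conjecture.

Our proof needs none of these tools. It rests on the fact that, for a radial
solution,
$$u^{-\frac p{N-p}}\quad\text{is a convex function of}\quad|x|^{\frac p{p-1}},$$
whereas for the groundstates of \eqref{EF} this function is affine. Convexity
bounds the rescaled solution from above. The identity which proves convexity
also shows that the slope is almost constant on a long interval, and this gives
both the convergence and a matching bound from below. The scale can then be
read off from Poho\v zaev's identity. The sign of $p-\sqrt N$ enters only in
the evaluation of one explicit integral.

Several ingredients are borrowed. The idea of bounding a radial solution by a
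solution of \eqref{EF}, through the sign of a Poho\v zaev type function, is due
to Atkinson and Peletier \cite{AP}. It was extended to the $p$-Laplacian by
Knaap and Peletier \cite{KP}, and bounds of this kind were applied to
groundstates of slightly subcritical equations in $\R^N$ in \cite{GS,GPPS}. The
substitution $u^{-p/(N-p)}$ is standard in the study of \eqref{EF}, see for
instance \cite{CG}. The use of the balance \eqref{balance} to determine the
scale comes from \cite{MM,AMM}. What we add is a normalisation at two points,
which makes the upper bound uniform before anything is known about $u(0)$,
together with Lemmas \ref{L:tail} and \ref{L:slope}, which replace the energy
estimates, the compactness argument and the barriers.

\subsection*{Asymptotic notation}

The letters $C,c$ stand for positive constants which depend only on $N,p,l$.
For positive quantities, $X\lesssim Y$ means that $X\le CY$ for all small
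$\eps$, and $X\sim Y$ means that $X\lesssim Y\lesssim X$. The ball of radius
$r$ about the origin is $B_r$, the norm of $L^t(\R^N)$ is $\|\cdot\|_t$, and
$D^{1,p}(\R^N)$ is the homogeneous Sobolev space with norm $\|\nabla u\|_p$.
Radial functions are also regarded as functions of $r=|x|$. We set
$$p':=\frac p{p-1},\qquad\kappa:=\frac{N-p}{p-1},\qquad\nu:=\frac{N-p}p,$$
and we use freely the relations
$$\kappa=\nu p',\qquad\kappa p^*=Np',\qquad(N-1)p'=N+\kappa,\qquad
\nu(p^*-p)=p.$$

\section{Main result}

\subsection{Limit profile and rates}

The limit profile is the radial groundstate of \eqref{EF} given by
$$U_1:=A_*^{\nu/p}\,W,\qquad\text{where}\quad W(r):=(1+r^{p'})^{-\nu},\quad
A_*:=N\kappa^{p-1}.$$

\begin{theorem}\label{T}
Let $N\ge2$, $1<p<N$ and $l>p^*$. For each $\eps\in(0,\eps_*)$ let $u_\eps$ be
a groundstate, or more generally any radial solution, of \eqref{P}. Let
$\lambda_\eps$ be the smallest radius such that
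$u_\eps(\lambda_\eps)=2^{-\nu}u_\eps(0)$. Then, as $\eps\to0$,
$$v_\eps(x):=\lambda_\eps^{\frac{N-p}p}u_\eps(\lambda_\eps x)$$
converges to $U_1$ in $D^{1,p}(\R^N)$, in $L^l(\R^N)$ and in
$C^{1,\alpha}_{loc}(\R^N)$, where $\alpha=\min\{1,\frac1{p-1}\}$. Furthermore,
\begin{equation}\label{rate}
\lambda_\eps\sim
\begin{cases}
\eps^{-\frac{p^*-p}{p(l-p)}},&1<p<\sqrt N,\\[2pt]
\big(\eps\log\frac1\eps\big)^{-\frac{p^*-p}{p(l-p)}},&p=\sqrt N,\\[2pt]
\eps^{-\frac1{(l-p^*)(p-1)+p}},&\sqrt N<p<N,
\end{cases}
\end{equation}
and
\begin{equation}\label{height}
u_\eps(0)\sim
\begin{cases}
\eps^{\frac1{l-p}},&1<p<\sqrt N,\\[2pt]
\big(\eps\log\frac1\eps\big)^{\frac1{l-p}},&p=\sqrt N,\\[2pt]
\eps^{\frac{N-p}{p[(l-p^*)(p-1)+p]}},&\sqrt N<p<N.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{T} contains \cite[Theorem 2.3]{AMM}. The groundstates considered
there are, by convention, those constructed in \cite[Theorem 2.1]{AMM}, and
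they are radial solutions in our sense. The conclusion there consists of the
convergence in $D^{1,p}(\R^N)$, the lower bound in \eqref{rate}, and an upper
bound equal to the right hand side of \eqref{rate} multiplied, in the three
cases, by
$$1,\qquad\Big(\log\frac1\eps\Big)^{1/p},\qquad
\eps^{-\frac{(p^2-N)(l-p^*)}{p^2[(l-p^*)(p-1)+p]}}.$$
Each of these factors is at least $1$ for small $\eps$.
\end{remark}

\begin{remark}
Theorem \ref{T} also contains the refinement \cite[Theorem 2.5]{AMM}, and
extends it to all the cases left open in \cite[Remark 2.7]{AMM}. The exponent
$\frac1{l-p}$ in \eqref{height} appears in \cite{AMM} as $\frac l{l-p}$. This
is a misprint, as one sees from the relation
$u_\eps(0)\sim\lambda_\eps^{-\nu}$ used there, or from the case $p=2$ in
\cite{MM}.
\end{remark}

\subsection{Organisation of the paper}

In Section \ref{S:radial} the parameter $\eps$ is arbitrary, and we establish
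the convexity property and the bounds that follow from it. In Section
\ref{S:proof} we let $\eps\to0$ and prove Theorem \ref{T}. Neither section uses
any result from the papers cited above.

\section{Radial solutions to \texorpdfstring{$(P_\eps)$}{the equation}}
\label{S:radial}

\subsection{Rescaling}

We omit the index $\eps$ and put $a:=u(0)$ and $w(r):=u(\lambda r)/a$. Thus $w$
agrees with $W$ at $r=0$ and at $r=1$. It solves $-\Delta_pw=g(w)$, where
$$g(w):=A\big(w^{p^*-1}-\delta w^{l-1}-\mu w^{p-1}\big),\qquad
A:=\lambda^pa^{p^*-p},\quad\delta:=a^{l-p^*},\quad\mu:=\eps a^{p-p^*}.$$
In this notation
\begin{equation}\label{dict}
v_\eps=A^{\nu/p}w,\qquad a=A^{\nu/p}\lambda^{-\nu},\qquad
\frac\delta\mu=\frac{a^{l-p}}\eps.
\end{equation}
Since $w\in C^1$ and $w'\le0$, testing the equation with radial functions gives
\begin{equation}\label{flux}
m(r):=r^{N-1}|w'(r)|^{p-1}=\int_0^rg(w(t))\,t^{N-1}dt.
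\end{equation}
The corresponding formula for $W$, which is checked by differentiation, is
\begin{equation}\label{fluxW}
r^{N-1}|W'(r)|^{p-1}=\frac{\kappa^{p-1}r^N}{(1+r^{p'})^{N/p'}}
=A_*\int_0^rW^{p^*-1}t^{N-1}dt.
\end{equation}

Let $\psi:=w^{-1/\nu}$, and let $s:=\psi'/(p'r^{p'-1})\ge0$ be the slope of
$\psi$ with respect to the variable $r^{p'}$. Then
\begin{equation}\label{psi}
\psi(r)=1+\int_0^rs(t)\,p't^{p'-1}dt,\qquad
w'=-\kappa\,s\,\psi^{-N/p}\,r^{p'-1},
\end{equation}
and $W$ corresponds to $s\equiv1$. The second formula can be rewritten as
\begin{equation}\label{sm}
(\kappa s)^{p-1}=r^{-N}m\,w^{-N/\kappa}.
\end{equation}
Hence $s^{p-1}\in C^1(0,\infty)$. As $r^{-N}m(r)\to g(1)/N$ when $r\to0$, the
function $s$ extends continuously to $r=0$, with
\begin{equation}\label{s0}
A_*\,s(0)^{p-1}=A(1-\delta-\mu).
\end{equation}
In particular $\delta<1$.

\subsection{Poho\v zaev's identity and convexity}

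\begin{lemma}\label{L:H}
The function $H:=r^Nwg(w)-Nmw+\frac N\kappa r^N|w'|^p$ satisfies, for $r>0$,
\begin{align}
\big((\kappa s)^{p-1}\big)'&=r^{-N-1}\psi^{N-1}H,\label{ds}\\
H'&=A\,r^N|w'|\,w^{p-1}\big[(l-p^*)\delta w^{l-p}-(p^*-p)\mu\big].\label{dH}
\end{align}
Moreover $H\ge0$, and
\begin{equation}\label{balance}
\frac{l-p^*}l\,\delta\,\|w\|_l^l=\frac{p^*-p}p\,\mu\,\|w\|_p^p.
\end{equation}
\end{lemma}

\begin{proof}
To obtain \eqref{ds}, differentiate \eqref{sm} and use $m'=r^{N-1}g(w)$ and
$w^{-N/\kappa-1}=\psi^{N-1}$. Next, $r^N|w'|^p=r^{-\kappa}m^{p'}$ belongs to
$C^1(0,\infty)$, and
\begin{align*}
(r^Nwg(w))'&=Nr^{N-1}wg(w)-r^N|w'|\big(g(w)+wg'(w)\big),\\
(mw)'&=r^{N-1}wg(w)-r^{N-1}|w'|^p,\\
(r^N|w'|^p)'&=-\kappa r^{N-1}|w'|^p+p'r^N|w'|g(w).
\end{align*}
Therefore $H'=r^N|w'|\big((p^*-1)g(w)-wg'(w)\big)$, which is \eqref{dH}.

Since $w\in W^{1,p}(\R^N)$, there are radii $r_n\to\infty$ along which
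$r^N(|w'|^p+w^p)\to0$. By Young's inequality and $w\le1$ we get $H(r_n)\to0$.
Also $H(0)=0$. The bracket in \eqref{dH} is nonincreasing in $r$, so $H'$ can
change sign only from positive to negative. Consequently
$H\ge\min\{0,H(r_n)\}$ on $[0,r_n]$, and $H\ge0$ follows.

Finally, integrate \eqref{dH} over $(0,r_n)$, using
$$\int_0^{r_n}r^N|w'|w^{j-1}dr=\frac Nj\int_0^{r_n}w^jr^{N-1}dr
-\frac1j\,r_n^Nw(r_n)^j\qquad(j=p,\,l).$$
In the limit $n\to\infty$ this gives \eqref{balance}.
\end{proof}

\begin{corollary}\label{C}
The slope $s$ is nondecreasing and $s(0)\le1\le s(1)$. Moreover,
\begin{equation}\label{upper}
w\le2^\nu W,\qquad|w'|^{p-1}\le CA\,|W'|^{p-1},
\end{equation}
and
\begin{equation}\label{norms}
\int_{\R^N}w^{p-1}dx\le\frac C\mu,\qquad\|w\|_p^p\sim\frac\delta\mu.
\end{equation}
\end{corollary}

\begin{proof}
Monotonicity follows from \eqref{ds} and $H\ge0$. By \eqref{psi}, the condition
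$\psi(1)=2$ says that $1$ is a weighted mean of $s$ over $(0,1)$, so
$s(0)\le1\le s(1)$. For $r\ge1$ we deduce that $\psi\ge2+(r^{p'}-1)$, that is,
$w\le W$. For $r\le1$ we have $w\le1\le2^\nu W$. Now \eqref{flux} and
\eqref{fluxW} give
$$\frac{m(r)}A+\mu\int_0^rw^{p-1}t^{N-1}dt\le\int_0^rw^{p^*-1}t^{N-1}dt
\le Cr^{N-1}|W'(r)|^{p-1}\le C\kappa^{p-1},$$
which contains the bounds on $w'$ and on $\int w^{p-1}$. Lastly,
$W\in L^l(\R^N)$ because $\kappa l>\kappa p^*>N$, and $w\ge2^{-\nu}$ on $B_1$.
Hence $\|w\|_l\sim1$, and \eqref{balance} gives $\|w\|_p^p\sim\delta/\mu$.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S:proof}

In view of \eqref{dict} and \eqref{norms}, the rates are determined by the size
of $\|w\|_p$. The next two lemmas show that this norm is comparable to that of
$W$ restricted to the ball of radius
$$R:=\delta^{-1/\kappa}>1.$$

\subsection{An upper estimate}

\begin{lemma}\label{L:tail}
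We have $\|w\|_p^p\lesssim\int_{B_R}W^pdx$. Moreover $\delta\to0$ and $\mu\to0$
as $\eps\to0$, and $A\lesssim1$.
\end{lemma}

\begin{proof}
Let $K\ge1$. Since $W\le r^{-\kappa}$, outside $B_{KR}$ we have
$w\le2^\nu K^{-\kappa}\delta$. The two estimates in \eqref{norms} then yield
$$\int_{|x|>KR}w^pdx\le2^\nu K^{-\kappa}\delta\int_{\R^N}w^{p-1}dx
\le CK^{-\kappa}\|w\|_p^p.$$
Fix $K=K(N,p,l)$ such that $CK^{-\kappa}\le\frac12$. As $\|w\|_p$ is finite and
$w$ is nonincreasing,
$$\|w\|_p^p\le2\int_{B_{KR}}w^pdx\le2K^N\int_{B_R}w^pdx
\lesssim\int_{B_R}W^pdx.$$
In particular $a^{l-p}/\eps\sim\|w\|_p^p\lesssim R^N=a^{-N(l-p^*)/\kappa}$.
Thus a positive power of $a$ is at most $C\eps$, and so $\delta\to0$. Since
$\delta/\mu\sim\|w\|_p^p\gtrsim1$, also $\mu\to0$. The bound on $A$ now follows
from \eqref{s0} and $s(0)\le1$.
\end{proof}

\subsection{A lower estimate}

\begin{lemma}\label{L:slope}
There is $c\in(0,1)$ such that, for small $\eps$ and $0<r<cR$,
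\begin{equation}\label{slope}
w(r)\ge2^{-\nu}W(r),\qquad
0\le(s^{p-1})'(r)\le C\delta\,(1+r)^{\kappa-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{upper} and $A\lesssim1$ we have
$|w'|w^{l-1}\lesssim|W'|W^{l-1}\lesssim(1+r)^{-\kappa l-1}$. We drop the
negative term in \eqref{dH} and integrate. Since $\kappa l>N$, for all $r>0$
\begin{equation}\label{Hbound}
0\le H(r)\le C\delta\int_0^r\frac{t^N\,dt}{(1+t)^{\kappa l+1}}
\le C\delta\,\frac{r^{N+1}}{(1+r)^{N+1}}.
\end{equation}
Let $\rho:=\sup\{r:s(r)\le2\}\in(0,\infty]$. For $r<\rho$, formula \eqref{psi}
gives $\psi\le2(1+r^{p'})$, which is the first inequality in \eqref{slope}. It
also shows that $\psi^{N-1}\le C(1+r)^{N+\kappa}$, so the rest of \eqref{slope}
follows on $(0,\rho)$ from \eqref{ds} and \eqref{Hbound}.

It remains to bound $\rho$ from below. If $\rho$ is finite then $s(\rho)=2$,
and integrating over $(0,\rho)$ we find
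$$2^{p-1}-1\le s(\rho)^{p-1}-s(0)^{p-1}\le C\delta\,(1+\rho)^\kappa.$$
Hence $1+\rho\gtrsim R$. As $R\to\infty$ by Lemma \ref{L:tail}, we conclude
that $\rho\ge cR$ for small $\eps$.
\end{proof}

\subsection{Proof completed}

\begin{proof}[Proof of Theorem \ref{T}]
\emph{Convergence.} Fix $L\ge1$. For small $\eps$ we have $L<cR$, so by
\eqref{slope} the Lipschitz constant of $s^{p-1}$ on $[0,L]$ tends to zero.
Since $s(0)\le1\le s(1)$, it follows that $s\to1$ in $C^{0,1}([0,L])$. Then
\eqref{s0} gives $A\to A_*$, and \eqref{psi} gives $\psi\to1+r^{p'}$ in
$C^1([0,L])$. Therefore, in the formula
$$\nabla w(x)=-\kappa\,(s\psi^{-N/p})(|x|)\;|x|^{p'-2}x,$$
the factor $s\psi^{-N/p}$ converges to $(1+|x|^{p'})^{-N/p}$ in
$C^{0,1}(\overline{B_L})$. The fixed vector field $|x|^{p'-2}x$ belongs to
$C^{0,\alpha}(\overline{B_L})$ with $\alpha=\min\{1,p'-1\}$. Hence $w\to W$ in
$C^{1,\alpha}_{loc}(\R^N)$. By \eqref{upper}, $w$ and $|\nabla w|$ are bounded
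by fixed multiples of $W\in L^l(\R^N)$ and of $|\nabla W|\in L^p(\R^N)$, so by
dominated convergence $w\to W$ in $L^l(\R^N)$ and in $D^{1,p}(\R^N)$. Thus
$v_\eps=A^{\nu/p}w\to U_1$ in all three spaces.

\smallskip\noindent
\emph{Rates.} By Lemma \ref{L:slope} and the monotonicity of $W$,
$$\|w\|_p^p\gtrsim\int_{B_{cR}}W^pdx\ge c^N\int_{B_R}W^pdx.$$
We combine this with Lemma \ref{L:tail}, \eqref{dict} and \eqref{norms}. As
$W\sim r^{-\kappa}$ for $r\ge1$ and $N-\kappa p=\frac{p^2-N}{p-1}$, we arrive
at
\begin{equation}\label{key}
\frac{a^{l-p}}\eps\sim\int_{B_R}W^pdx\sim
\begin{cases}
1,&1<p<\sqrt N,\\
\log R,&p=\sqrt N,\\
R^{\frac{p^2-N}{p-1}},&\sqrt N<p<N.
\end{cases}
\end{equation}
Since $A\to A_*$, we have $a\sim\lambda^{-\nu}$. Hence $\lambda\to\infty$ and
$R\sim\lambda^{(l-p^*)/p'}$. Using $\nu(l-p)=p+\nu(l-p^*)$ in the third case,
we rewrite \eqref{key} as
$$\frac1\eps\sim
\begin{cases}
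\lambda^{\nu(l-p)},&1<p<\sqrt N,\\
\lambda^{\nu(l-p)}\log\lambda,&p=\sqrt N,\\
\lambda^{(l-p^*)(p-1)+p},&\sqrt N<p<N.
\end{cases}$$
In the second case, taking logarithms shows that
$\log\lambda\sim\log\frac1\eps$. Solving for $\lambda$ and recalling that
$\frac1\nu=\frac{p^*-p}p$, we obtain \eqref{rate}. Then \eqref{height} follows
from $u_\eps(0)=a\sim\lambda^{-\nu}$.
\end{proof}

\end{document}
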